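\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\en}{end}

\begin{document}

\title{Large deviations for arbitrary two scale reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove a local large deviation principle, with an explicit rate functional, for the concentrations, occupation measure and fluxes of every two scale mass-action network. The fast species may be unbounded, the fast dynamics may be reducible, transient or explosive, and the process may start on the boundary. The principle holds at every point whose flux has a finite logarithmic moment in the fast variable, and no smaller power of the logarithm suffices. Under tightness conditions it becomes a full principle. For finitely many fast states this removes the positivity and irreducibility hypotheses from a theorem of Li and Lin. For unbounded fast species we show that the concentrations and the occupation measure alone need not obey any large deviation principle.

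\section{Introduction}

Consider a reaction network with $d$ slow species, $k$ fast species and $S$ reactions in a volume $n$. The slow species have copy numbers $x_n\in\N^d$ and concentrations $z_n=x_n/n$, and the fast species have copy numbers $\xi_n\in\N^k$. They evolve by
\begin{equation}\label{eq:model}
(z_n(t),\xi_n(t))=(z_n(0),\xi^0)+\sum_{l=1}^S P_l\Big(n\int_0^t\lambda^n_l(z_n(s),\xi_n(s))\,ds\Big)\Big(\frac{u_l}{n},v_l\Big),
\end{equation}
with independent unit Poisson processes $P_l$. Reaction $l$ needs $a_l\in\N^d$ slow and $c_l\in\N^k$ fast molecules, and it changes the copy numbers by integer vectors $u_l\ge-a_l$ and $v_l\ge-c_l$. The basic example is mass-action kinetics,
\begin{equation}\label{eq:MA}
\lambda^n_l(x/n,\xi)=\kappa_l\,n^{-|a_l|}(x)_{a_l}(\xi)_{c_l},\qquad \kappa_l>0,
\end{equation}
where $(x)_a=\prod_i x_i(x_i-1)\cdots(x_i-a_i+1)$. Throughout, $|\cdot|$ is the $\ell^1$ norm and inequalities between vectors are coordinatewise.

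Such models describe gene expression, where promoters and short-lived intermediates are present in a few copies and drive abundant proteins \cite{Assaf}. Li and Lin \cite{LiLin}, adapting Liptser's work on diffusions \cite{Liptser}, treated the case in which $\xi_n$ takes $D$ values (the unit vectors of $\N^D$, say) and no reaction changes both variables. Their main theorem \cite[Theorem 2.2]{LiLin} states a large deviation principle (LDP) for $z_n$ and the occupation measure of $\xi_n$. It assumes that all switching rates are bounded above and away from zero, and that all propensities are globally Lipschitz and positive in the open orthant. This leaves out genes that are silent when inactive, switching by mass action, irreversible changes of state and unbounded fast species.

Popovic \cite{Popovic} allowed simultaneous jumps, unbounded fast variables and other scalings, assuming a positive transition density for the fast motion, a Lyapunov condition and a comparison principle. Yasodharan and Sundaresan \cite{YS} treated mean-field systems in a finite irreducible environment, and Kraaij and Schlottke \cite{KS} developed a Hamilton--Jacobi approach for compact fast spaces. Without a fast variable, rates vanishing at the boundary were studied in \cite{SW,ADE,PR,AAPR}; the last of these papers assumes an escape sequence of reactions near each part of the boundary. Without a slow variable, Bertini, Faggionato and Gabrielli \cite{BFG} proved the joint LDP for the empirical measure and flow of a countable irreducible chain under a Lyapunov condition. Reducible chains in discrete time obey a weak LDP whose rate is finite only on ``admissible'' measures \cite{JW,Daures}. Two questions remain.
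\begin{enumerate}
\item Question 1. Is there an LDP for \emph{every} network \eqref{eq:model}--\eqref{eq:MA}, whatever its fast dynamics, and also from the boundary?
\item Question 2. At which paths is the rate given by the usual entropy formula?
\end{enumerate}
We show that the answer to Question 1 is negative for the variables used in \cite{LiLin}, and positive in the local sense once the fluxes are recorded. The entropy formula is correct at every point that passes a reachability test and has a finite logarithmic moment. It can fail under any smaller power of the logarithm.

The main difficulty is the lower bound at a time when a slow species first becomes macroscopic. Starting from a few molecules, this may take about $\log n$ rounds of autocatalysis. Each round may require several fast states that do not communicate, so fast molecules may be used up in every round, and the limiting occupation measure may come down from infinity. We handle this with the well-quasi-order on runs of a Petri net due to Jan\v car \cite{Jancar} and Leroux \cite{Leroux}, and with infinite copy numbers in the manner of Karp and Miller \cite{KM}.

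To state the results, put $W=[0,\infty)^d$ and $\br\xi=2+|\xi|$. Fix a set $E\subset\N^k$ of fast states such that $\xi^0\in E$, and $\xi+v_l\in E$ whenever $\xi\in E$ and $\xi\ge c_l$. We view $\cE=\{(\xi,l):\xi\in E,\ \xi\ge c_l\}$ as a set of directed edges, $(\xi,l)$ going from $\xi$ to $\xi+v_l$. For fixed $T>0$ define the occupation measure and the flux
\[
\nu_n(dt,\xi)=\mathbf 1\{\xi_n(t)=\xi\}\,dt,\qquad Q_n=\frac1n\sum\delta_{(t,\,\xi_n(t-),\,l)},
\]
where the sum is over the reactions that occur in $[0,T]$, with $t$ the time and $l$ the type. Then $Y_n=(z_n,\nu_n,Q_n)$ lies in
\[
\X=\mathbb D^d[0,T]\times\mathbb M_L[0,T]\times\mathbb M[0,T].
\]
Here $\mathbb D^d[0,T]$ is the Skorohod space, $\mathbb M_L[0,T]$ consists of the measures $\nu=w(t,\xi)\,dt$ on $[0,T]\times E$ with $\sum_\xi w(t,\xi)=1$, and $\mathbb M[0,T]$ consists of the finite measures on $[0,T]\times\cE$. Both spaces of measures carry the bounded Lipschitz metric, which metrizes weak convergence. Balls in $\X$ are written $N_\delta(y)$. If infinitely many reactions occur in $[0,T]$, then $Y_n$ is undefined, and all events $\{Y_n\in\cdot\}$ exclude this case.

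Section 2 contains the theorems, their application to genetic switching and the counterexamples. Sections 3 and 4 prove the local and the full principle. Three combinatorial lemmas and the counterexamples are proved in the Appendix.

\section{Main result and its application}

\subsection{Main theorem}

A \emph{configuration} is a pair $(x,\xi)\in(\N\cup\{\infty\})^d\times E$. Reaction $l$ is \emph{enabled} there if $x\ge a_l$ and $\xi\ge c_l$, and it then leads to $(x+u_l,\xi+v_l)$; infinite coordinates stay infinite. A \emph{word} is a finite sequence of reactions. A \emph{run} is a word fired from a given configuration, each reaction being enabled in its turn. We often use monotonicity: a word that can be fired from a configuration can be fired from any larger one.

Let $\mu_l(z)$ be the minimum of $1$ and the $z_i$ with $i\in\supp a_l$.

\begin{ass}\label{ass:rates}
For every $R$ there are $p\ge1$ and $\alpha\in(0,1)$ such that the following hold for all $l$, all $\xi\in E$ and all concentrations of norm at most $R$.
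\begin{enumerate}
\item If $l$ is not enabled at $(nz,\xi)$, then $\lambda_l^n(z,\xi)=0$. Otherwise
\[
\br\xi^{-p}\exp\big(-p\,\mu_l(z)^{-\alpha}\big)\le\lambda^n_l(z,\xi)\le\br\xi^p .
\]
\item $\lambda^n_l(z^n,\xi)\to\lambda_l(z,\xi)$ whenever $z^n\in\N^d/n$ tends to $z$, and $\lambda_l(\cdot,\xi)$ is continuous.
\item $\lambda_l(z',\xi)\ge\br\xi^{-p}\min\{1,\lambda_l(z,\xi)\}^p$ whenever $z'\ge z/2$.
\end{enumerate}
\end{ass}

This restricts the form of the kinetics and not the network. It holds for all rates \eqref{eq:MA}, and for Hill and Michaelis--Menten kinetics. The range $\alpha<1$ is the one identified in \cite{AAPR} for a single scale.

With finitely many fast states, it also covers every continuous semialgebraic rate $\lambda$ that is independent of $n$, keeps the copy numbers nonnegative, and vanishes exactly on a union of faces of $W$. Indeed, let $B$ range over the minimal supports on which $\lambda>0$, put $z^B=\prod_{i\in B}z_i$, and split the reaction into parallel ones with rates $\lambda z^B/\sum_{B'}z^{B'}$. By the \L ojasiewicz inequality, each of these lies locally between constant multiples of two positive powers of $z^B$.

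\begin{ass}\label{ass:init}
The initial state is deterministic and $z_n(0)\to z^0\in W$. Each coordinate $x_{n,i}(0)$ either does not depend on $n$ or satisfies $x_{n,i}(0)/\log n\to\infty$.
\end{ass}

This includes $x_n(0)=\lfloor nz^0\rfloor$ for every $z^0\in W$. We write $x^0=\lim_n x_n(0)\in(\N\cup\{\infty\})^d$.

\begin{defi}\label{def:adm}
A pair $(r,\nu)$ is \emph{admissible} if the following holds. For all $N$ and all points $(t_1,\xi^1),\dots,(t_m,\xi^m)$ of $\supp\nu$ with $0<t_1<\dots<t_m<T$, some run from $(x^0,\xi^0)$ passes in order through configurations $(x^1,\xi^1),\dots,(x^m,\xi^m)$ such that $x^j_i\ge N$ whenever $r_i(t_j)>0$. The same visit may serve for consecutive indices.
\end{defi}

Admissibility does not involve the values of the rates. If $z^0$ is an interior point, it only says that the fast states charged by $\nu$ can be visited in order in the graph $(E,\cE)$. If this graph is also strongly connected, every pair is admissible.

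A \emph{circulation} is a summable function $f:\cE\to[0,\infty)$ whose inflow and outflow agree at each vertex. Put $\Gamma f=\sum f(\xi,l)u_l$. Let $\ell(q|m)=q\log(q/m)-q+m$, with $\ell(0|m)=m$ and $\ell(q|0)=\infty$ for $q>0$. If $\nu=w\,dt$ and $Q=q\,dt$, if $q(t,\cdot)$ is a circulation for almost every $t$, and if $r(t)=z^0+\int_0^t\Gamma q(s)\,ds\in W$ for all $t$, set
\begin{equation}\label{eq:J}
J(r,\nu,Q)=\int_0^T\sum_{(\xi,l)\in\cE}\ell\big(q(t,\xi,l)\,\big|\,w(t,\xi)\lambda_l(r(t),\xi)\big)\,dt .
\end{equation}
Otherwise set $J=\infty$. Finally, define
\[
I(r,\nu,Q)=\begin{cases}J(r,\nu,Q),&(r,\nu)\text{ admissible},\\ \infty,&\text{otherwise},\end{cases}
\qquad
\X_{\log}=\Big\{(r,\nu,Q)\in\X:\int\log\br\xi\,dQ<\infty\Big\}.
\]
Every value of $Y_n$ belongs to $\X_{\log}$, and $\X_{\log}=\X$ when $E$ is finite.

\begin{thm}\label{thm:local}
Under Assumptions \ref{ass:rates} and \ref{ass:init}, for every $y\in\X_{\log}$,
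\[
\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log\PP(Y_n\in N_\delta(y))
=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\PP(Y_n\in N_\delta(y))=-I(y).
\]
Consequently $I$ is lower semicontinuous on $\X_{\log}$, and in this space the large deviation lower bound holds for open sets and the upper bound for compact sets.
\end{thm}

For closed sets one needs tightness. Let $\sigma_R$ be the first time at which $|z_n|>R$, with $\sigma_R=\infty$ if this does not happen before explosion.

\begin{thm}\label{thm:full}
Suppose in addition that
\begin{enumerate}
\item[(i)] $\lim_{R\to\infty}\limsup_n n^{-1}\log\PP(\sigma_R\le T)=-\infty$;
\item[(ii)] for every $R$ there are $\beta>0$, $C<\infty$ and $V,h:E\to[0,\infty)$, with all sets $\{h\le M\}$ finite, such that for all $n$, $\xi\in E$ and $|z|\le R$,
\[
\sum_{l:\,\xi\ge c_l}\lambda_l^n(z,\xi)\big(\br\xi^\beta e^{V(\xi+v_l)-V(\xi)}-1\big)\le C-h(\xi).
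\]
\end{enumerate}
Then explosion by time $T$ has superexponentially small probability, and $Y_n$ obeys the LDP in $\X_{\log}$ with the good rate functional $I$.
\end{thm}

\begin{cor}\label{cor:finite}
Let $E$ be finite and let Assumptions \ref{ass:rates} and \ref{ass:init} hold. Suppose (i) holds; it suffices that for some $b\in(0,\infty)^d$ every reaction with $b\cdot u_l>0$ satisfies $\lambda^n_l\le C(1+|z|)$. Then $(z_n,\nu_n)$ obeys the LDP with a good rate functional. This equals $\int_0^TL(r(t),\dot r(t),w(t,\cdot))\,dt$ if $r$ is absolutely continuous with values in $W$, $r(0)=z^0$ and $(r,\nu)$ is admissible, and it is infinite otherwise. Here
\begin{equation}\label{eq:L}
L(z,\dot z,w)=\sup_{\vartheta\in\R^d,\ \phi\in\R^E}\Big\{\vartheta\cdot\dot z-\sum_{(\xi,l)\in\cE}w(\xi)\lambda_l(z,\xi)\big(e^{\vartheta\cdot u_l+\phi(\xi+v_l)-\phi(\xi)}-1\big)\Big\}.
\end{equation}
\end{cor}

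If no reaction changes both variables, the suprema over $\vartheta$ and $\phi$ separate, and $\int L\,dt$ is the functional $I_s+I_f$ of \cite{LiLin}.

\subsection{Application to the genetic switching model}

In the model of \cite{Assaf,LiLin}, $z_1$ and $z_2$ are the concentrations of mRNA and protein. The gene turns on at rate $nf(z_2)$ and off at rate $ng(z_2)$. The active gene makes mRNA, the mRNA makes protein, and both decay. Transcription stops when the gene is off, so the positivity hypothesis of \cite{LiLin} does not hold. Corollary \ref{cor:finite} does apply. If $f$ and $g$ are continuous and positive, one can turn the gene on, make any number of both molecules and then switch at will. Every pair is therefore admissible, and the rate is $I_s+I_f$ from every initial state, including the empty cell.

Now take $f(z_2)=z_2^2/(1+z_2^2)$, so that there is no basal activation, and start with $z^0=0$ and the gene off. If the cell is empty, only the constant path is admissible. If it contains a single molecule, every pair is admissible again, and the rate is $I_s+I_f$.

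For an example with $E$ infinite, let $f,g$ be bounded and let the mRNA be a fast species $F$ that is also removed in pairs, $2F\to\emptyset$. Take $V=\frac12\log F!$ and $\beta=\frac12$. The removal in pairs contributes at most $-cF^2$ to (ii) for large $F$, with $c>0$, and the other reactions contribute $O(F^{3/2})$. By the same computation $\exp(x_{n,\rm protein}+V-Cnt)$ is a local supermartingale for large $C$, which gives (i). So Theorem \ref{thm:full} applies.

\subsection{Sharpness of the hypotheses}

\begin{pro}\label{pro:sharp}\leavevmode
\begin{enumerate}
\item[(a)] For every $\beta\in(0,1)$ there are a mass-action network, an initial configuration independent of $n$, and a point $y=(r,\nu,Q)$ such that $I(y)<\infty$ and $\int(\log\br\xi)^\beta dQ<\infty$, but
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\PP(Y_n\in N_\delta(y))=-\infty .
\]
\item[(b)] There is a mass-action network with a fixed interior initial point and bounded $z_n$, whose fast variable is an autonomous immigration--death process, for which neither $z_n$ nor $(z_n,\nu_n)$ obeys an LDP with speed $n$.
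\item[(c)] There is a system satisfying \cite[Assumption 2.1]{LiLin}, with a fixed interior initial point, for which $z_n$ obeys no LDP with speed $n$.
\end{enumerate}
\end{pro}

By (a), the power of the logarithm in $\X_{\log}$ is optimal. By (b), the flux cannot be omitted from Theorem \ref{thm:local}, nor condition (ii) from Theorem \ref{thm:full}. By (c), Theorem 2.2 of \cite{LiLin} is not true for all Lipschitz rates that are positive in the interior. Some condition on the way the rates vanish, such as Assumption \ref{ass:rates}, is needed.

The scale $\log n$ in Assumption \ref{ass:init} is needed too. Take fast species $G_1,G_2$, slow species $A_1,A_2,B$, and for $\{i,i'\}=\{1,2\}$ the mass-action reactions $G_i+A_i\to G_i+2A_{i'}$ and $G_i+B\to G_{i'}$. Start with one $G_1$, one $A_1$ and $\lfloor\frac12\log_2n\rfloor$ copies of $B$. The number of $A$ molecules at most doubles between switches, so it never exceeds $2\sqrt n$. Yet the path $r(t)=(t,t,0)$, with $w=(\frac12,\frac12)$ and unit flux through the two doubling reactions, has $I<\infty$.

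\section{Proof of Theorem \ref{thm:local}}

Put $U=\max(1,|u_1|,\dots,|u_S|)$ and $r_Q(t)=z^0+\int_{[0,t]\times\cE}u_l\,dQ$. Distribution functions that converge weakly to a continuous limit converge uniformly. Hence
\begin{equation}\label{eq:unif}
Q^j\to Q,\quad Q\text{ without atoms}\quad\Longrightarrow\quad r_{Q^j}\to r_Q\text{ uniformly}.
\end{equation}
Note that $z_n=r_{Q_n}+z_n(0)-z^0$. We shall also use
\begin{equation}\label{eq:young}
\theta q\le\ell(q|m)+m(e^\theta-1),\qquad\theta\in\R .
\end{equation}
The last sentence of the theorem follows from the two limits in the standard way \cite[Theorem 4.1.11]{DZ}.

\subsection{Upper bound}

Fix $y=(r,\nu,Q)\in\X$, and let $\bar s$ be the second limit in the theorem. We may assume that $y$ is a limit of values $y^j$ of $Y_{n_j}$, $n_j\to\infty$, that come from runs starting at $(x_{n_j}(0),\xi^0)$. Otherwise $\bar s=-\infty$.

Let $F$ be continuous on $[0,T]\times\cE$ and vanish outside finitely many edges. Stopping the exponential local martingale after $N$ reactions and letting $N\to\infty$, we obtain by Fatou's lemma
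\begin{equation}\label{eq:mart}
\mathbb E\Big[\exp\Big(n\int F\,dQ_n-n\int\sum_l(e^{F}-1)\lambda_l^n(z_n(t),\xi)\,\nu_n(dt,d\xi)\Big);\ Y_n\in\X\Big]\le1 .
\end{equation}
Along any sequence of values of $Y_n$ tending to $y$, the rates converge boundedly for almost every $t$, and the densities of $\nu_n(\cdot,\xi)$ converge weakly-$*$ in $L^\infty$. Thus both integrals converge, and Chebyshev's inequality gives
\[
-\bar s\ge\int F\,dQ-\int_0^T\sum_{\cE}(e^F-1)\,w(t,\xi)\lambda_l(r(t),\xi)\,dt .
\]
Apply the variational formula for relative entropy on each edge. The supremum over $F$ is infinite unless $Q=q\,dt$, and it is then the integral in \eqref{eq:J}.

It remains to check the constraints when $Q=q\,dt$. By \eqref{eq:unif}, $r=r_Q$ and the paths of $y^j$ converge uniformly. Up to any time, the numbers of arrivals at and departures from a fast state differ by at most one. Hence $q(t,\cdot)$ is a circulation for almost every $t$. Given the points $(t_h,\xi^h)$ of Definition \ref{def:adm}, choose short disjoint intervals around the $t_h$. For large $j$, the run behind $y^j$ visits $\xi^h$ during the $h$th interval. At that moment it has at least $n_jr_i(t_h)/2$ molecules of species $i$. Since $x_{n_j}(0)\le x^0$, the same word can be fired from $(x^0,\xi^0)$. So $(r,\nu)$ is admissible, and $\bar s\le-I(y)$.

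\subsection{Lower bound}

Fix $y=(r,\nu,Q)\in\X_{\log}$ with $I(y)<\infty$. Let $R=1+\sup_t|r(t)|$, and take $p,\alpha$ from Assumption \ref{ass:rates}. We first extract from admissibility a family of limiting configurations. We then construct three kinds of moves between them, and finally combine the moves so as to follow $y$.

Let $A_0=\supp z^0$. Let $\tau_1<\dots<\tau_{d'}$ be the distinct finite values of $\inf\{t:r_i(t)>0\}$ for $i\notin A_0$; they lie in $[0,T)$. Let $A_j$ be obtained from $A_{j-1}$ by adding the species with value $\tau_j$. Put $\tau_0=0$ and $\tau_{d'+1}=T$. Then $\supp r(t)\subset A_j$ on $[\tau_j,\tau_{j+1}]$.

We say that reaction $l$ \emph{lives on} $A$ if $\supp a_l\cup\supp u_l\subset A$. For almost every $t\in(\tau_j,\tau_{j+1})$,
\begin{equation}\label{eq:live}
q(t,\xi,l)>0\quad\Longrightarrow\quad w(t,\xi)>0\ \text{ and $l$ lives on }A_j .
\end{equation}
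Indeed, $J(y)<\infty$ forces $w(t,\xi)\lambda_l(r(t),\xi)>0$, so $\supp a_l\subset A_j$. For $i\notin A_j$, all reactions in use therefore have $u_{l,i}\ge0$, and $\dot r_i=0$ gives $u_{l,i}=0$.

The next three lemmas are proved in the Appendix. The first is the cycle decomposition of \cite{BFG}. The second is the amalgamation property of \cite{Jancar,Leroux}; see also \cite[Proposition 5.1]{LS}.

\begin{lem}\label{lem:cycle}
Every circulation is a countable sum of nonnegative multiples of indicators of directed cycles, loops included.
\end{lem}

\begin{lem}\label{lem:pump}
Fix a configuration $g$. For a run $\rho$ from $g$, let $|\rho|$ be its length and $\en(\rho)$ its end point with the infinite coordinates deleted. There is a quasi-order $\preceq$ on these runs such that:
\begin{enumerate}
\item every infinite sequence has an infinite nondecreasing subsequence;
\item $\rho\preceq\rho'$ implies $\en(\rho)\le\en(\rho')$;
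\item if $\rho\preceq\rho_1,\dots,\rho_m$, repetitions being allowed, then some run from $g$ of length at most $|\rho|+\sum_h|\rho_h|$ ends at $\en(\rho)+\sum_h(\en(\rho_h)-\en(\rho))$.
\end{enumerate}
\end{lem}

Below, ``outside $\Omega$'' refers to the slow coordinates not in $\Omega$ together with all fast coordinates.

\begin{lem}\label{lem:skel}
There are a countable set $\cT\subset[0,T)$ containing $0$ and configurations $g(t)=(x(t),\xi(t))$, $t\in\cT$, with $g(0)=(x^0,\xi^0)$, such that:
\begin{enumerate}
\item[(a)] If $O\subset(0,T)$ is an open interval and $\nu(O\times\{\xi\})>0$, then $\xi(t)=\xi$ for some $t\in\cT\cap O$.
\item[(b)] The set $\Omega(t)=\{i:x_i(t)=\infty\}$ is nondecreasing in $t$. It contains $A_0$, and it contains $A_j$ when $t>\tau_j$.
\item[(c)] For $t<t'$ in $\cT$ and $M\in\N$, some run from $g(t)$ ends at a configuration that agrees with $g(t')$ outside $\Omega(t')$ and is at least $M$ on $\Omega(t')$.
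\end{enumerate}
\end{lem}

Apply Lemma \ref{lem:pump}(1) to runs from (c) with rapidly increasing $M$. We get runs $\rho\preceq\rho'$ from $g(t)$ whose end points both agree with $g(t')$ outside $\Omega(t')$, and such that $\en(\rho')-\en(\rho)\ge1$ on $\Omega(t')\setminus\Omega(t)$. We call these a \emph{pumping pair} from $t$ to $t'$.

Let $t\in\cT$ and $z\in W$ with $|z|<R$. A sequence $(B_n)$ of sets of finite configurations is \emph{at} $(t,z)$ if its members agree with $g(t)$ outside $\Omega(t)$ and if, uniformly on $B_n$,
\[
x/n\to z,\qquad x_i/\log n\to\infty\quad(i\in\Omega(t)).
\]
The initial configurations are at $(0,z^0)$. A \emph{move} from $(t,z)$ to $(t',z')$ with \emph{cost} $c$ provides, for each $(B_n)$ at $(t,z)$, a sequence $(B_n')$ at $(t',z')$, a stopping time and an event determined by that time. Uniformly in the starting point in $B_n$, the event must have probability at least $e^{-nc-o(n)}$. On it, the process must be in $B_n'$ at the stopping time, after finitely many reactions. The duration, the occupation times and the flux (numbers of firings of the edges, divided by $n$) of a move refer to the history on this event. By the strong Markov property, moves can be composed and their costs add.

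Suppose that $|z|\le R$ and $l$ is enabled, and put $\Lambda=\sum_{l'}\lambda^n_{l'}(z,\xi)$. The probability that $l$ is the next reaction and occurs within time $1/n$ is
\begin{equation}\label{eq:step}
\frac{\lambda_l^n}{\Lambda}(1-e^{-\Lambda})\ge\frac{\lambda^n_l}{1+\Lambda}\ge\exp\big(-C\log\br\xi-p\,\mu_l(z)^{-\alpha}\big).
\end{equation}
Here $\mu_l(z)\ge1/n$. Hence prescribing $O(\log^2n)$ reactions in this way, at fast states of size $O(\log^2n)$, costs only a factor $e^{-o(n)}$.

\begin{lem}\label{lem:connect}
For $t<t'$ in $\cT$ there is a move from $(t,z)$ to $(t',z)$ with cost $0$, and with duration and total flux $o(1)$.
\end{lem}

\begin{proof}
Given $(B_n)$, choose integers $M_n$ such that
\begin{equation}\label{eq:Mn}
M_n/\log n\to\infty,\qquad M_n\le\log^2n,\qquad M_n=o(x_i)\ \text{ uniformly on $B_n$ for }i\in\Omega(t).
\end{equation}
Take a pumping pair $\rho\preceq\rho'$ and apply Lemma \ref{lem:pump}(3) with $M_n$ copies of $\rho'$. The resulting word has length $O(M_n)$, so for large $n$ it can be fired from every point of $B_n$. It ends at $g(t')$ outside $\Omega(t')$, with at least $M_n$ molecules of each species in $\Omega(t')$. Now use \eqref{eq:step}.
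\end{proof}

The second move is the usual change of measure. For $0\le\lambda^-\le\lambda^+$ put
\[
\Phi(f,\pi;\lambda^-,\lambda^+)=f\log\frac{f}{\pi\lambda^-}-f+\pi\lambda^+ .
\]
This function is nonnegative, and it is convex and homogeneous of degree one in $(f,\pi)$. It increases when the interval $[\lambda^-,\lambda^+]$ is enlarged.

\begin{lem}\label{lem:block}
Let $D\subset E$ be finite with $\xi(t)\in D$, and let $\pi:D\to(0,\infty)$. Let $f$ be a circulation on $D$ whose support makes $D$ strongly connected; if $D$ is one point, $f=0$ is allowed. Suppose that the reactions used by $f$ live on a set $A\subset\Omega(t)$. Let $b>U|f|$ satisfy $|z|+b\le R$ and $z_i>b$ for $i\in A$, and let $\lambda_l^\pm(\xi)$ be the extrema of $\lambda_l(\cdot,\xi)$ on $\{z'\in W:|z'-z|\le b\}$.

Then there is a move from $(t,z)$ to $(t,z+\Gamma f)$ with occupation times $\pi+o(1)$, flux $f+o(1)$ and cost
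\[
\sum_{(\xi,l)\in\cE,\ \xi\in D}\Phi\big(f(\xi,l),\pi(\xi);\lambda^-_l(\xi),\lambda^+_l(\xi)\big).
\]
\end{lem}

\begin{proof}
Under a new law $\bar\PP$, let reaction $l$ occur at rate $nf(\xi,l)/\pi(\xi)$ in the fast state $\xi$. The fast chain is then irreducible on $D$, with invariant law $\pi/|\pi|$. Let $H_n$ be the event that at time $|\pi|$ the fast state is $\xi(t)$, and that the occupation times and the flux are within $\delta_n$ of $\pi$ and $f$. By the ergodic theorem, $\bar\PP(H_n)\to\pi(\xi(t))/|\pi|>0$ if $\delta_n\to0$ slowly enough. This does not depend on the starting point in $B_n$.

On $H_n$ and for large $n$, the concentrations stay within $b$ of $z$. All reactions fired are therefore enabled, they have $\lambda_l^-(\xi)>0$, and they change no slow species outside $A$. The likelihood ratio of $\PP$ to $\bar\PP$ on $H_n$ is
\[
\prod_{\text{firings}}\frac{\pi(\xi)\lambda^n_l(z_n,\xi)}{f(\xi,l)}\ \exp\Big(n\int_0^{|\pi|}\sum_l\Big(\frac{f(\xi_n,l)}{\pi(\xi_n)}-\lambda^n_l(z_n,\xi_n)\Big)ds\Big).
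\]
By Assumption \ref{ass:rates}(2) this is at least $e^{-nc-o(n)}$, where $c$ is the stated cost.
\end{proof}

The third move creates the species that appear at time $\tau_j$. It is the central step of the proof.

\begin{lem}\label{lem:ignite}
Let $j\ge1$ and $t\in\cT$ with $t\le\tau_j$. Let $\supp z=A_{j-1}$ and $|z|<R$. For every $\kappa>0$ there are $t^*\in\cT$ with $\tau_j<t^*<\min(\tau_j+\kappa,\tau_{j+1})$ and a move from $(t,z)$ to some $(t^*,z')$ whose cost, duration and total flux are at most $\kappa$, such that
\[
\supp z'\subset A_j,\qquad z'_i>r_i(t^*)\quad\text{for }i\in A_j\setminus A_{j-1}.
\]
\end{lem}

\begin{proof}
Write $\tau=\tau_j$. Call the species in $A_{j-1}$ old and those in $A_j\setminus A_{j-1}$ new.

\emph{Step 1: cycles that produce the new species.} Let $D_\delta$ be the set of $\zeta\in\N^k$ such that $\zeta\le\xi(s)$ for some $s\in\cT\cap(\tau,\tau+\delta)$. These sets are downward closed and decrease as $\delta\downarrow0$. By Dickson's lemma they are eventually constant. Fix $\delta<\tau_{j+1}-\tau$ such that $D_{\delta'}=D_\delta$ for all $\delta'\le\delta$, and such that $\Omega(s)$ equals one set $\Omega\supset A_j$ for all $s\in\cT\cap(\tau,\tau+\delta)$.

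The circulation $f=\int_\tau^{\tau+\delta}(\tau+\delta-s)q(s)\,ds$ satisfies
\[
\Gamma f=\int_\tau^{\tau+\delta}(r(s)-r(\tau))\,ds,
\]
which is positive in every new coordinate. Truncate its cycle decomposition, approximate the weights by rationals and clear denominators. We obtain a finite list of cycles in the support of $f$, with repetitions, whose total slow change $b\in\mathbb Z^d$ has $b_i\ge1$ for every new $i$. By \eqref{eq:live} and Lemma \ref{lem:skel}(a), their reactions live on $A_j$, and each cycle can be read from a base vertex in $D_\delta$. As far as the fast species are concerned, the word of a cycle can be fired from any state that dominates its base, and it returns to that state. Let $L$ be $U$ times the total length of the list.

\emph{Step 2: a word that can be repeated.} Put $G(s)=Q([\tau,s]\times\cE)$. This function is absolutely continuous, vanishes at $\tau$ and is positive for $s>\tau$. We claim that
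\begin{equation}\label{eq:Glog}
\liminf_{s\downarrow\tau,\ s\in\cT}G(s)\log\br{\xi(s)}=0 .
\end{equation}
If not, Lemma \ref{lem:skel}(a) gives $c,\delta'>0$ such that $G(s)\log\br\xi\ge c$ for all $(s,\xi)\in\supp\nu$ with $\tau<s<\tau+\delta'$. By \eqref{eq:live} the same bound holds $Q$-almost everywhere on this interval. Then $\int\log\br\xi\,dQ\ge c\int_\tau^{\tau+\delta'}dG/G=\infty$, contrary to $y\in\X_{\log}$.

Choose $s_1>s_2>\cdots\downarrow\tau$ in $\cT\cap(\tau,\tau+\delta)$ with $G(s_h)\log\br{\xi(s_h)}\to0$. By the choice of $\delta$, we can take the sequence so sparse that each interval $(s_{h+1},s_h)$ contains, for every cycle in the list, a time $s\in\cT$ at which $\xi(s)$ dominates its base. Choose pumping pairs $\rho_h\preceq\rho_h'$ from $t$ to $s_h$. Passing to a subsequence preserves these properties and gives $\rho_1\preceq\rho_h$ for all $h$.

Let $\bar g_h$ be the part of $g(s_h)$ outside $\Omega$. Then
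\[
\bar g_h\ge\bar g_1\quad\text{for all }h,\qquad\Delta:=\bar g_2-\bar g_1\ge0 .
\]
By Lemma \ref{lem:skel}(c) there is a run from $g(s_2)$ to $g(s_1)$ during which each base is dominated at some moment. Let $\omega$ be its word. For any $h$ and any $m\ge0$ we have $\bar g_h+(m+1)\Delta\ge\bar g_2$. Outside $\Omega$, the word $\omega$ therefore leads from $\bar g_h+(m+1)\Delta$ to $\bar g_h+m\Delta$, and each base is still dominated on the way. Note that $\omega$, $\Delta$, $b$ and $L$ do not depend on $h$.

\emph{Step 3: the run.} Fix a large $h$ and put $\theta=2UG(s_h)$, so that $r_i(s_h)<\theta$ for new $i$. Define $P_0=0$ and
\[
P_m=\min\Big\{P_{m-1}+\Big\lceil\frac{P_{m-1}+1}{2L}\Big\rceil,\ \lfloor\theta n\rfloor\Big\},\qquad N_m=P_m-P_{m-1}.
\]
Let $K$ be the first index with $P_K=\lfloor\theta n\rfloor$. With $\varrho=1+1/(2L)$ we have $P_m+1\ge\varrho(P_{m-1}+1)$ for $m<K$. Hence $K=O(\log n)$, and for $1\le m\le K$,
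\begin{equation}\label{eq:Nm}
N_m\le P_{m-1}+1\le\theta n\,\varrho^{m-K},\qquad P_{m-1}-LN_m\ge\frac{P_m}4-L-1 .
\end{equation}

Take $M_n$ as in \eqref{eq:Mn}. Apply Lemma \ref{lem:pump}(3) to $\rho_1$, with one copy of $\rho_h$, $K$ copies of $\rho_2$ and $M_n$ copies of $\rho_1'$. We get a word of length $O(M_n)$ that can be fired from $B_n$. It ends at $\bar g_h+K\Delta$ outside $\Omega$, with at least $M_n$ molecules of each species in $\Omega$.

After this word we perform $K$ rounds. In round $m$ we fire $\omega$, and we insert $N_m$ repetitions of each cycle in the list at a moment when its base is dominated. The cycles involve no slow species outside $A_j\subset\Omega$. By Step 2, all reactions are therefore enabled in the coordinates outside $\Omega$, and these coordinates end at $\bar g_h$.

It remains to check the species in $\Omega$. The copies of $\omega$ change each of them by $O(\log n)=o(M_n)$ in total. An old species keeps at least $n(z_i-L\theta)-o(n)\ge nz_i/2$ molecules, since $\theta$ is small. By \eqref{eq:Nm}, during round $m$ a new species has at least
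\[
M_n-O(\log n)+P_{m-1}-LN_m\ge\frac{M_n}2+\frac{P_m}4
\]
molecules. So the whole word is a run. It has at most $L\theta n+o(n)$ steps, stays in $\{|z_n|\le R\}$, and ends at $(s_h,z+\theta b)$.

\emph{Step 4: the cost.} Prescribe every step as in \eqref{eq:step}. The steps outside the inserted cycles cost a factor $e^{-o(n)}$. Round $m$ has at most $LN_m$ inserted steps, and at each of them
\[
\br\xi\le C\br{\xi(s_h)}(K-m+1),\qquad\mu_l(z_n)\ge\frac{P_m}{4n}.
\]
Here and below $C$ does not depend on $h$. By \eqref{eq:Nm} and the bound $\sum_mN_m(P_m/n)^{-\alpha}\le n\int_0^\theta s^{-\alpha}ds$, the cost is at most
\[
\frac Cn\sum_{m=1}^KN_m\Big(\log\br{\xi(s_h)}+\log(K-m+1)+\Big(\frac{P_m}n\Big)^{-\alpha}\Big)
\le C\big(\theta\log\br{\xi(s_h)}+\theta+\theta^{1-\alpha}\big).
\]
This tends to $0$ as $h\to\infty$, and so do the duration and the flux. Take $t^*=s_h$ and $z'=z+\theta b$ with $h$ large.
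\end{proof}

We now prepare to follow $y$ between the times $\tau_j$. First we shorten the time spent in large fast states. Fix $\eta\in(0,1)$ and put $\tilde w=(1+\eta)\chi w$, where $\chi(\xi)=1$ for $|\xi|\le K_0$ and $\chi(\xi)=\br\xi^{-p}$ otherwise. Writing $\lambda=\lambda_l(r(t),\xi)$, we have
\[
\ell(q|\tilde w\lambda)\le\ell(q|w\lambda)+q\log(1/\chi)+\eta w\lambda .
\]
By \eqref{eq:young} with $\theta=-1$, $\int\sum w\lambda\,dt<\infty$. Since $y\in\X_{\log}$, we can fix $K_0$ so large that
\begin{equation}\label{eq:wtilde}
\int_0^T\sum_E\tilde w\,dt>T,\qquad\int_0^T\sum_E|\tilde w-w|\,dt\le2\eta T,\qquad\int_0^T\sum_\cE\ell(q|\tilde w\lambda)\,dt\le I(y)+C\eta,
\end{equation}
with $C$ independent of $\eta$. Moreover, $\sum_\xi\tilde w(t,\xi)\br\xi^p$ is bounded.

For $0<\eps<1/(2R)$ let $\lambda^\pm_\eps$ be the extrema of $\lambda_l(\cdot,\xi)$ on
\[
Z_\eps(t)=\{z:\ z\ge r(t)/2,\ |z-r(t)|\le2R\eps\},
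\]
and set $\Psi_\eps(t)=\sum_\cE\big(\Phi(q,\tilde w;\lambda_\eps^-,\lambda_\eps^+)+\eps\tilde w\br\xi^p\big)$. As $\eps\to0$, each summand tends to $\ell(q|\tilde w\lambda)$ for almost every $t$. It is at most $\ell(q|\tilde w\lambda)+q\log(\lambda/\lambda_\eps^-)+2\tilde w\br\xi^p$. By Assumption \ref{ass:rates}(3), and by \eqref{eq:young} with $\theta=\log^+(1/\lambda)$,
\[
q\log\frac{\lambda}{\lambda^-_\eps}\le2pq\log\br\xi+pq\log^+\frac1\lambda\le2pq\log\br\xi+p\,\ell(q|\tilde w\lambda)+p\tilde w .
\]
Dominated convergence now gives
\begin{equation}\label{eq:Psi}
\lim_{\eps\to0}\int_0^T\Psi_\eps(t)\,dt\le I(y)+C\eta .
\end{equation}

The process will follow $(1-\eps)r$ while keeping a small reserve of every species that has appeared. We say that $(t,z)$ \emph{shadows $r$ at time $s$ on $A$} if $t\le s$ and the reserve $z-(1-\eps)r(s)$ is nonnegative, has support exactly $A$ and has norm less than $R\eps$.

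\begin{lem}\label{lem:track}
Let $\tau_j\le s<\tau_{j+1}$. Suppose that $(t,z)$ shadows $r$ at time $s$ on $A_j$, and that $A_j\subset\Omega(t)$. For every $\kappa>0$ there is a move, with cost at most $\int_s^{\tau_{j+1}}\Psi_\eps\,dt+\kappa$, from $(t,z)$ to a point that shadows $r$ at time $\tau_{j+1}$ on $A_j$.

The move consists of consecutive pieces, one for each interval $O$ of a partition of $[s,\tau_{j+1}]$ of mesh at most $\kappa$. The $\ell^1$ distances of their occupation times and fluxes from $\int_O\tilde w\,dt$ and $(1-\eps)\int_Oq\,dt$ add up to at most $\kappa+o(1)$.
\end{lem}

\begin{proof}
Let $z^*$ be the reserve. Choose $b>0$ with $3b<z_i^*$ for $i\in A_j$ and $|z^*|+3b<R\eps$. Take the partition so fine that $UQ(O\times\cE)<b$ for each $O$. Put $f_O=\int_Oq\,dt$ and $\pi_O=\int_O\tilde w\,dt$.

By Lemma \ref{lem:cycle}, there are finitely supported circulations $f_O'$ increasing to $(1-\eps)f_O$. By \eqref{eq:live}, there are finite sets $E_O$ that contain their vertices and increase to $\{\pi_O>0\}$. We take both far enough along these sequences. In particular, the total $\ell^1$ error of the truncations is less than $\min(\kappa,b/U)$.

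Split $E_O$ into the connected components of $f'_O$, isolated vertices included. They are strongly connected because $f'_O$ is a sum of cycles. For each component, Lemma \ref{lem:skel}(a) gives a time in $\cT$, interior to $O$, whose fast state lies in that component. Treat all components of all intervals in the order of these times. For each one, go to its time by Lemma \ref{lem:connect}, and then apply Lemma \ref{lem:block} to the restrictions of $f_O'$ and $\pi_O$.

Let $z''$ be the concentration at the start of one of these applications in $O$. For every $t''\in O$, the vector $z''-(1-\eps)r(t'')-z^*$ is supported on $A_j$ and has norm less than $2b$: the truncations contribute less than $b$, and the flux within $O$ contributes at most $U|f_O|<b$. So Lemma \ref{lem:block} applies with $A=A_j$, and its ball lies in $Z_\eps(t'')$ for every $t''\in O$. The final reserve is supported on $A_j$ and lies within $b$ of $z^*$, so the end point shadows $r$.

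For the cost, fix an edge and write $f_O'=\beta f_O$ on it, with $\beta=1$ if $f_O=0$. By convexity and Jensen's inequality,
\begin{align*}
\Phi(\beta f_O,\pi_O;\lambda^-,\lambda^+)&\le\Phi(f_O,\pi_O;\lambda^-,\lambda^+)+(1-\beta)\pi_O\br\xi^p\\
&\le\int_O\Phi(q,\tilde w;\lambda^-_\eps,\lambda^+_\eps)\,dt+(1-\beta)\pi_O\br\xi^p .
\end{align*}
As $f_O'$ increases, $\sum_\cE(1-\beta)\pi_O\br\xi^p$ decreases to a limit that is at most $\eps\sum_\cE\pi_O\br\xi^p$. This gives the stated cost.
\end{proof}

\begin{proof}[End of the proof of the lower bound]
The point $(0,z^0)$ shadows $r$ at time $0$ on $A_0$. Use Lemma \ref{lem:track} up to $\tau_1$, unless $\tau_1=0$, and then use Lemma \ref{lem:ignite}. If $\kappa$ is small there, the new point shadows $r$ at time $t^*$ on $A_1$, and $A_1\subset\Omega(t^*)$. Continue to alternate the two lemmas until $T$.

At most $2d+1$ moves are used. Choose each $\kappa\le\eps$ so small that the skipped intervals $[\tau_j,t^*]$ have $Q$-mass at most $\eps$, and that the total duration exceeds $T$ for large $n$. The latter is possible by \eqref{eq:wtilde}. We obtain an event of probability at least
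\begin{equation}\label{eq:final}
\exp\Big(-n\int_0^T\Psi_\eps\,dt-n(2d+1)\eps-o(n)\Big)
\end{equation}
on which there is no explosion by time $T$.

The partitions and the skipped intervals divide $[0,T]$ into intervals $O$ of length at most $\eps$. Each corresponds to one piece of the history. For large $n$, the $\ell^1$ distances of the occupation times and fluxes of the pieces from $\nu(O\times\cdot)$ and $Q(O\times\cdot)$ add up to at most $\eps'=C(\eta+\eps)$, where $C\ge1$ is independent of $\eta$ and $\eps$. In particular, each piece begins and ends within $\eps'$ of the end points of its interval. For $F$ bounded by $1$ and $1$-Lipschitz in time, it follows that
\[
\Big|\int F\,dQ_n-\int F\,dQ\Big|\le C\eps'+Q([T-2\eps',T]\times\cE),
\]
where the last term accounts for the pieces not completed by time $T$. The same argument applies to $\nu_n$. Given $\delta>0$, \eqref{eq:unif} now shows that $Y_n\in N_\delta(y)$ on our event when $\eta,\eps$ are small and $n$ is large. Let $n\to\infty$, then $\eps\to0$, then $\eta\to0$. By \eqref{eq:final} and \eqref{eq:Psi},
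\[
\liminf_{n\to\infty}\frac1n\log\PP(Y_n\in N_\delta(y))\ge-I(y).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:full}}

Fix $R$ and take $\beta,C,V,h$ from (ii). By Prohorov's theorem, the set
\[
\cK_M=\Big\{(\nu,Q):\ \int h\,d\nu+\beta\int\log\br\xi\,dQ\le M\Big\}
\]
is compact. By (ii), the process
\[
\exp\Big(V(\xi_n(t))+\beta\sum_{\text{firings at }s\le t}\log\br{\xi_n(s-)}+n\int_0^t(h(\xi_n(s))-C)\,ds\Big)
\]
is a local supermartingale up to $\sigma_R$ and before explosion. Consider the event that $\sigma_R>T$ and that either the process explodes by time $T$ or $(\nu_n,Q_n)\notin\cK_M$. By the maximal inequality, its probability is at most $e^{V(\xi^0)+n(CT-M)}$. Together with (i), this proves the claim on explosion. It also shows that for every $c$ there is a compact set $\cK$ of this form with
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\frac1n\log\PP((\nu_n,Q_n)\notin\cK)<-c .
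\end{equation}

Let $\mathcal F\subset\X_{\log}$ be closed and let $c<\inf_{\mathcal F}I$. For the upper bound it suffices to find, for each $(\nu,Q)\in\cK$, a neighborhood $N$ such that
\[
\limsup_{n\to\infty}\frac1n\log\PP\big(Y_n\in\mathcal F,\ (\nu_n,Q_n)\in N\big)\le-c .
\]
If $Q$ has no atoms, then by \eqref{eq:unif} a small $N$ forces $Y_n$ to be close to $y=(r_Q,\nu,Q)\in\X_{\log}$ for large $n$. Either $y\notin\mathcal F$ and the event is empty, or $I(y)>c$ and Theorem \ref{thm:local} applies. If $Q$ has an atom, note that $z_n$ is bounded when $Q_n$ is near $Q$, so the rate of the edge carrying the atom is bounded. Then use \eqref{eq:mart} with $F\ge0$ large at the atom and supported on that edge and a very short time interval.

To prove goodness, fix $c$. The lower bound and \eqref{eq:tight} show that $(\nu,Q)\in\cK$ on $\{I\le c\}\cap\X_{\log}$. A sequence in this level set therefore has a subsequence along which $(\nu,Q)$ converges in $\cK$. The paths $r$ are uniformly bounded, so on each edge the densities $q$ are uniformly integrable by \eqref{eq:young}. Thus the limiting flux has no atoms, and the paths converge by \eqref{eq:unif}. The limit lies in the level set because $I$ is lower semicontinuous. \qed

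\begin{proof}[Proof of Corollary \ref{cor:finite}]
Condition (ii) holds with $V=h=0$. Reaction $l$ increases $n\log(1+b\cdot z)$ by at most $b\cdot u_l/(1+b\cdot z)$. Under the growth condition, $(1+b\cdot z_n(t))^ne^{-C'nt}$ is therefore a local supermartingale for large $C'$, and this gives (i).

By Theorem \ref{thm:full} and the contraction principle, $(z_n,\nu_n)$ obeys the LDP with the good rate functional $\inf_QI(r,\nu,Q)$. The function $f\mapsto\sum_\cE\ell(f|w\lambda)$ is convex with compact level sets, and its conjugate is $F\mapsto\sum_\cE w\lambda(e^F-1)$. By convex duality, its minimum over the circulations with $\Gamma f=\dot z$ is \eqref{eq:L}. When the minimum is finite, the minimizer is unique by strict convexity, and hence measurable in $t$. It is integrable by \eqref{eq:young} whenever $\int L\,dt<\infty$. So the infimum over $Q$ can be taken under the integral.
\end{proof}

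\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesection}{A}

\subsection{Part 1} The combinatorial lemmas.

\begin{proof}[Proof of Lemma \ref{lem:cycle}]
Enumerate the simple directed cycles. Subtract from $f$, in turn, the largest multiple of each that keeps it nonnegative. The remainder $f'$ is a circulation whose support contains no cycle. Suppose that $f'$ is positive on an edge from $\xi$ to $\xi'$, and let $B$ be the set of vertices reachable from $\xi'$ in its support. Then $\xi\notin B$, so the flow into $B$ is positive, while the flow out of $B$ is zero. But $f'$ is summable, so summing the balance equations over $B$ shows that these two flows are equal. Hence $f'=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pump}]
Delete the infinite coordinates of $g$. Encode a run with reactions $l_1,\dots,l_N$ and configurations $g_0,\dots,g_N$ as the string
\[
(g_0,l_1)\cdots(g_{N-1},l_N)(g_N,*).
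\]
Order the letters by $(g',l')\le(g'',l'')$ if $g'\le g''$ and $l'=l''$. By Dickson's lemma, every infinite sequence of letters has an infinite nondecreasing subsequence. Put $\rho\preceq\rho'$ if the string of $\rho$ is dominated letter by letter by a subsequence of the string of $\rho'$. Higman's lemma \cite{Higman} states that strings inherit the subsequence property from letters, which is (1). The letters containing $*$ must be matched, which gives (2).

If $\rho\preceq\rho_h$, the word of $\rho_h$ has the form $\omega_0^hl_1\omega_1^h\cdots l_N\omega^h_N$. Here $\omega_s^h$ leads from $g_s+\Delta_s^h$ to $g_s+\Delta^h_{s+1}$, with all $\Delta_s^h\ge0$, $\Delta_0^h=0$ and $\Delta^h_{N+1}=\en(\rho_h)-\en(\rho)$. By monotonicity, $\omega_s=\omega_s^1\cdots\omega_s^m$ leads from $g_s+\sum_h\Delta_s^h$ to $g_s+\sum_h\Delta^h_{s+1}$. The word $\omega_0l_1\omega_1\cdots l_N\omega_N$ gives (3).
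\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:skel}]
For each pair $(O,\xi)$, where $O\subset(0,T)$ is an open interval with rational end points and $\nu(O\times\{\xi\})>0$, pick $t\in O$ with $(t,\xi)\in\supp\nu$ and set $\xi(t)=\xi$. There are uncountably many choices each time, so the times can be taken distinct. Together with $0$ they form $\cT$, and (a) holds.

Enumerate $\cT\setminus\{0\}$. Let $\rho^N$ be a run given by Definition \ref{def:adm} for the first $N$ times, in increasing order, and the threshold $N$. Let $x^N(t)$ be its slow state at the visit belonging to $t$, and put $x^N(0)=x^0$. Along a subsequence, $x^N(t)\to\tilde x(t)$ in $(\N\cup\{\infty\})^d$ for every $t\in\cT$. Let $\Omega(t)$ be the set of $i$ such that $\tilde x_i(s)=\infty$ for some $s\in\cT$ with $s\le t$. Define $x(t)$ to be $\infty$ on $\Omega(t)$ and $\tilde x(t)$ elsewhere. We have $\tilde x_i(s)=\infty$ whenever $r_i(s)>0$, and $\cT$ is dense. This gives (b).

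For (c), choose $t=s_0<\dots<s_m=t'$ in $\cT$ such that every $i\in\Omega(t')\setminus\Omega(t)$ has $\tilde x_i(s_h)=\infty$ for some $h$. Let $h(i)\ge1$ be the first such index. Let $\omega_h$ be the word of $\rho^{N_h}$ between the visits belonging to $s_{h-1}$ and $s_h$. We choose $N_m,\dots,N_1$ in this order. We take $N_h$ so large that $x^{N_h}(s_{h-1})$ and $x^{N_h}(s_h)$ equal their limits in the coordinates where these are finite, and that the other coordinates of $x^{N_h}(s_h)$ exceed
\[
M+\max_l|a_l|+U(|\omega_{h+1}|+\dots+|\omega_m|).
\]
Now fire $\omega_1\cdots\omega_m$ from $g(t)$. The coordinates in $\Omega(t)$ are infinite. Those outside $\Omega(t')$ take exactly the values they have in the runs $\rho^{N_h}$. A coordinate $i\in\Omega(t')\setminus\Omega(t)$ does so until the end of $\omega_{h(i)}$. After that it is large enough to enable all remaining reactions and to end above $M$.
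\end{proof}

\subsection{Part 2} The counterexamples. All mass-action rate constants equal $1$.

\begin{proof}[Proof of Proposition \ref{pro:sharp}(a)]
Choose an integer $b\ge2$ such that $c=b+2$ satisfies $c^\beta<b$. The slow species are $A_1,A_2$ and the fast ones are $H,G_1,G_2,F_1,F_2$. For $\{i,i'\}=\{1,2\}$ the reactions are
\begin{gather*}
H\to H+F_i,\qquad H\to G_i,\qquad G_i\to G_{i'},\qquad F_i\to\emptyset,\\
A_i+G_i+F_i\to bA_{i'}+G_i+F_i,\qquad G_i+cF_{i'}\to cF_{i'} .
\end{gather*}
We call the last two \emph{multiplication of $A_i$} and \emph{loss}. Start with one $A_1$ and one $H$, and let $T=1$.

Put $N_j=2^{c^j}$. Let $O_1,O_2,\dots$ be intervals of lengths $b^{-j}/N_j$ that accumulate at $0$, with $O_{j+1}$ immediately before $O_j$. On $O_j$, with $i\equiv j\pmod 2$, let $\nu$ sit at the state $\xi^j$ consisting of one $G_i$, $N_j$ copies of $F_i$ and $N_{j-1}$ copies of $F_{i'}$. Let the only flux there be multiplication of $A_i$, with $q=N_j$. It turns an amount $b^{-j}$ of $A_i$ into an amount $b^{1-j}$ of $A_{i'}$. After $O_1$ keep the state $\xi^1$ and put $q=0$. This defines $y$.

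On $O_j$ all rates are $O(N_j)$, and the cost is $O(jb^{-j})$. So $J(y)<\infty$. Also $\int(\log\br\xi)^\beta dQ\le C\sum_jb^{-j}c^{\beta j}<\infty$. To check admissibility, make enough $F_1$ and $F_2$, turn $H$ into $G_1$, and multiply alternately until both $A_1$ and $A_2$ exceed $N$. Then visit the required states by switching and by removing $F$ molecules. Hence $I(y)<\infty$.

Fix a large $j$ and then a small $\delta$. On $\{Y_n\in N_\delta(y)\}$ we have $|z_n|\le2$, and at most $Cn$ reactions occur. There is also a time $\sigma$ at which the fast state is $\xi^j$ and $A_1+A_2\ge b^{-j}n/2$. From the disappearance of $H$ until $\sigma$, no loss occurs, and $F_1,F_2$ are nonincreasing and at least $N_{j-1}$. Put $F^*=\max(F_1,F_2)$.

Call a multiplication of $A_i$ \emph{cheap} if $F_i>F_{i'}^{b+1}$, and \emph{expensive} otherwise. An expensive one has $\lambda^n\le2F_{i'}^{b+1}$ and $F_{i'}\ge(F^*)^{1/(b+1)}$. At the same moment loss has $\lambda^n\ge F_{i'}^c/2$, which for large $j$ is at least $(F^*)^{1/c}$ times larger. Let $\Sigma$ be the sum of $\log F^*$ over the expensive multiplications so far. Then $e^{\Sigma/c}\mathbf 1\{\text{no loss}\}$ is a local supermartingale, if we stop it when $|z_n|>2$, or when $H$ is gone and $\min(F_1,F_2)<N_{j-1}$. So the probability that $\Sigma$ reaches a level $s$ before loss or stopping is at most $e^{-s/c}$.

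Divide the time from the disappearance of $H$ to $\sigma$ into epochs. Epoch $m\ge0$ is the period in which
\[
(b+1)^m\le\log F^*/\log N_j<(b+1)^{m+1}.
\]
The epochs occur in decreasing order, and $(b+1)^m\le\log(Cn)$ for each of them. If cheap multiplications of $A_i$ and then of $A_{i'}$ occur, $\log F^*$ drops by a factor larger than $b+1$ between them. Within one epoch all cheap multiplications therefore concern the same species.

Suppose that epoch $m$ begins with $Z$ slow molecules and contains $n_m$ expensive multiplications. It then contains at most $Z+bn_m$ cheap ones, and it ends with at most $bZ+b^2n_m$ slow molecules. Consequently $b^{-j}n/2\le O(\log n)+b^2\sum_mb^mn_m$. For large $n$, at time $\sigma$,
\[
\Sigma\ge\log N_j\sum_m(b+1)^mn_m\ge\frac{\log2}{4b^2}\Big(\frac cb\Big)^jn .
\]
Since $j$ is arbitrary, the claim follows.
\end{proof}

For (b) and (c) take $T=2$, $z_n(0)=(2,1)$ and
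\[
r(t)=(2,1-t)\ \text{ on }[0,1],\qquad r(t)=(3-t,0)\ \text{ on }[1,2].
\]
Let $H_\delta=\{\sup_t|z_n(t)-r(t)|\le\delta\}$. We show that $\PP(H_\delta)\ge e^{-Cn}$ for large odd $n$, with $C$ independent of $\delta$. We also show that $\PP(H_\delta)\le e^{-nc(\delta)}$ for large even $n$, with $c(\delta)\to\infty$ as $\delta\to0$. Since $r$ is continuous, uniform and Skorohod neighborhoods of $r$ are equivalent. A lower semicontinuous rate functional would thus be both finite and infinite at $r$.

\begin{proof}[Proof of Proposition \ref{pro:sharp}(b)]
Take slow species $Z_1,Z_2$, a fast species $F$ that is initially absent, and
\[
\emptyset\rightleftharpoons F,\qquad2Z_2\to\emptyset,\qquad Z_1+Z_2+3F\to Z_2+3F,\qquad2Z_2+7F\to7F .
\]
Call the last two reactions $\mathsf R$ and $\mathsf R'$, and write $\lambda$ and $\lambda'$ for their propensities \eqref{eq:MA}.

Let $n$ be odd. On $[0,1]$, let $2Z_2\to\emptyset$ occur once in each of $(n-1)/2$ consecutive windows of length $2/n$, and let nothing else occur. This has probability at least $e^{-2n}n!/n^n\ge e^{-3n}$, and it leaves one $Z_2$.

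Divide $[1,2]$ into $m$ equal intervals, and put $K=\lceil\sqrt n\rceil+2$. In each interval raise $F$ to $K$, fire $\mathsf R$ exactly $\lfloor n/m\rfloor$ times, lower $F$ to $0$ and wait. By the first inequality in \eqref{eq:step}, the $2mK$ changes of $F$, each made within time $1/n$, cost a factor $e^{-o(n)}$. At $F=K$, reaction $\mathsf R$ has rate $z_1(K)_3\ge nK$, and the others have total rate at most $2nK$. So $\mathsf R$ comes next, within time $1/(nK)$, with probability at least $1/5$. The waiting costs a factor no smaller than $e^{-n}$. For large $m$ we obtain $\PP(H_\delta)\ge e^{-6n}$. On the event constructed, $\nu_n\to dt\otimes\delta_0$ as well, so the same bound holds for the pair.

Let $n$ be even, so that the number of $Z_2$ molecules is never $1$. Then $\lambda\le2z_2F^3$, and $\lambda'\ge2^{-8}z_2^2F^7\ge2^{-10}\lambda^2F$ when $F\ge14$. Fix $\theta>0$. On $H_\delta$ we have $z_2\le\delta$ during $[1,2]$. If $\lambda\ge e^{-\theta}$ there, then $F^3\ge e^{-\theta}/(2\delta)$, and so $\lambda'\ge2e^\theta\lambda$ for small $\delta$. In all cases,
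\[
(e^\theta-1)\lambda+(e^{-1}-1)\lambda'\le1 .
\]
On $H_\delta$, reaction $\mathsf R$ occurs at least $n/2$ times in $[1,2]$, and $\mathsf R'$ occurs at most $n$ times. The exponential supermartingale with weights $\theta$ for $\mathsf R$ and $-1$ for $\mathsf R'$ gives $\PP(H_\delta)\le e^{-\theta n/2+2n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:sharp}(c)]
Let the fast chain have constant positive rates. Take $u_1=(-1,0)$, $u_2=(0,-1)$ and, for every fast state,
\[
\lambda_1(z)=\min(z_1,1)\Big[\big(|z_1-\tfrac32|-z_2\big)^++e^{-1/z_2^2}\Big],\qquad\lambda_2(z)=z_2 .
\]
These rates are Lipschitz on $W$ and positive in its interior, and no reaction active at a boundary point is directed out of $W$. This is what \cite[Assumption 2.1]{LiLin} requires.

For odd $n$, fire reaction $2$ exactly $n$ times and then reaction $1$ exactly $n$ times, once in each window of length $1/n$. The probability is at least
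\[
e^{-6n}\,\frac{n!}{n^n}\prod_{j=0}^{n-1}\Big|\frac12-\frac jn\Big|\ge e^{-Cn}.
\]

Let $n$ be even and large, and let $\delta<1/5$. On $H_\delta$, for $0\le j\le\delta n+1$, reaction $1$ fires from a point $(\frac32+\frac jn,h_j)$ with $h_j\le\delta$. The heights $h_j$ are nondecreasing in $j$. Let $j_*$ be the least $j$ with $h_j<j/n$, so that $1\le j_*\le\delta n+1$. For $j<j_*$ the propensity at that point is $e^{-1/h_j^2}\le e^{-n^2/j_*^2}$. The product of these $j_*$ propensities is at most $e^{-n/(2\delta)}$.

The probability that the first $N$ slow reactions form a given word and occur by time $2$ is at most $(2n)^N/N!\le e^{2n}$ times the product of their propensities. All propensities are at most $3$, and there are fewer than $2^{3n+1}$ possible words, each of length at most $3n$. Hence $\PP(H_\delta)\le e^{Cn-n/(2\delta)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPR} A. Agazzi, L. Andreis, R.I.A. Patterson and D.R.M. Renger, \emph{Large deviations for Markov jump processes with uniformly diminishing rates}, Stoch. Process. Appl. 152 (2022), 533--559.

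\bibitem{ADE} A. Agazzi, A. Dembo and J.-P. Eckmann, \emph{Large deviations theory for Markov jump models of chemical reaction networks}, Ann. Appl. Probab. 28 (2018), 1821--1855.

\bibitem{Assaf} M. Assaf, E. Roberts and Z. Luthey-Schulten, \emph{Determining the stability of genetic switches: explicitly accounting for mRNA noise}, Phys. Rev. Lett. 106 (2011), 248102.

\bibitem{BFG} L. Bertini, A. Faggionato and D. Gabrielli, \emph{Large deviations of the empirical flow for continuous time Markov chains}, Ann. Inst. H. Poincar\'e Probab. Stat. 51 (2015), 867--900.

\bibitem{Daures} L. Daures, \emph{Large deviations for possibly reducible Markov chains on discrete state spaces}, arXiv:2507.11166.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd edition, Springer, New York, 1998.

\bibitem{Higman} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.

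\bibitem{Jancar} P. Jan\v car, \emph{Decidability of a temporal logic problem for Petri nets}, Theoret. Comput. Sci. 74 (1990), 71--93.

\bibitem{JW} Y. Jiang and L. Wu, \emph{Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures}, Acta Math. Sin. (Engl. Ser.) 21 (2005), 1377--1390.

\bibitem{KM} R.M. Karp and R.E. Miller, \emph{Parallel program schemata}, J. Comput. System Sci. 3 (1969), 147--195.

\bibitem{KS} R.C. Kraaij and M.C. Schlottke, \emph{A large deviation principle for Markovian slow-fast systems}, arXiv:2011.05686.

\bibitem{Leroux} J. Leroux, \emph{Vector addition system reachability problem: a short self-contained proof}, Proc. POPL 2011, 307--316.

\bibitem{LS} J. Leroux and S. Schmitz, \emph{Demystifying reachability in vector addition systems}, Proc. LICS 2015; arXiv:1503.00745.

\bibitem{LiLin} T. Li and F. Lin, \emph{Large deviations for two scale chemical kinetic processes}, arXiv:1504.03781.

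\bibitem{Liptser} R. Liptser, \emph{Large deviations for two scaled diffusions}, Probab. Theory Relat. Fields 106 (1996), 71--104.

\bibitem{PR} R.I.A. Patterson and D.R.M. Renger, \emph{Large deviations of reaction fluxes}, arXiv:1802.02512.

\bibitem{Popovic} L. Popovic, \emph{Large deviations of Markov chains with multiple time-scales}, Stoch. Process. Appl. 129 (2019), 3319--3359.

\bibitem{SW} A. Shwartz and A. Weiss, \emph{Large deviations with diminishing rates}, Math. Oper. Res. 30 (2005), 281--310.

\bibitem{YS} S. Yasodharan and R. Sundaresan, \emph{Large deviations of mean-field interacting particle systems in a fast varying environment}, arXiv:2008.06855.

\end{thebibliography}

\end{document}
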